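\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\ccon}{Con_c}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\spn}{span}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{SL}{Schmidt's Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Note}

\begin{document}

\title[Schmidt's condition]{Schmidt's condition\\
and sectionally complemented lattices}
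\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
E. T. Schmidt proved in 1968 that every distributive image of a
generalized Boolean semilattice is the congruence semilattice of a
lattice. We prove that the lattice can be chosen sectionally
complemented, with no restriction on cardinality.

This is best possible in two ways. The lattice cannot in addition be
chosen modular: the invariant open subsets of a full shift over a
large alphabet give a counterexample. Also, ``distributive image''
cannot be replaced by ``weakly distributive image''. Both
counterexamples satisfy the Uniform Refinement Property. Finally, we
show that Schmidt's semilattices and the ideal semilattices of von
Neumann regular rings form incomparable classes.
\end{abstract}

\maketitle

\section*{Introduction}

A semilattice satisfies \emph{Schmidt's condition} if it is the image
of a generalized Boolean semilattice under a distributive
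homomorphism. The condition owes its interest to the following result
of \cite{Schm68}.

\begin{SL}
Every semilattice satisfying Schmidt's condition is isomorphic to
$\ccon L$ for some lattice $L$.
\end{SL}

This was the main source of partial positive solutions to the
Congruence Lattice Problem, see \cite{Schm81,Dobb86,Huhn89}. A second
source, going back to G.~Gr\"atzer and Schmidt \cite{GrSc62}, consists
of constructions of lattices with many complements, among them the
lattices of principal right ideals of regular rings. F.~Wehrung showed
in \cite{URP} that the two methods have a common limitation: both
produce only semilattices with the \emph{Uniform Refinement Property}.
That property fails for some congruence semilattices \cite{PTW}, and
the Congruence Lattice Problem itself has a negative answer
\cite{CLP}.

These results leave open how the two methods are related to each
other. Complemented representations were found in special cases. Every
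distributive semilattice of size at most $\aleph_1$ \cite{GLW}, and
every direct limit of a sequence of distributive lattices with zero
\cite{Forc}, is the congruence semilattice of a relatively
complemented lattice with zero. Bounded distributive semilattices of
size at most $\aleph_1$ \cite{Al1} and bounded distributive lattices
\cite{Ruzi} even come from regular rings. J.~T\r uma and Wehrung
\cite[Problem~4]{TuWe} suggested Schmidt's condition as an approach to
the congruence lattices of lattices with permutable congruences, a
class that contains all sectionally complemented lattices.

We settle the comparison in general.

\begin{thmA}
Every semilattice satisfying Schmidt's condition is isomorphic to
$\ccon L$ for some sectionally complemented lattice $L$.
\end{thmA}

\begin{thmB}
There is a bounded semilattice satisfying Schmidt's condition that is
not isomorphic to $\ccon L$ for any sectionally complemented modular
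lattice~$L$. In particular, it is not the semilattice of finitely
generated ideals of any regular ring.
\end{thmB}

\begin{thmC}
There is a weakly distributive image of a generalized Boolean
semilattice, of size $\aleph_2$, that is not isomorphic to $\ccon L$
for any lattice $L$ with permutable congruences. In particular, it
fails Schmidt's condition.
\end{thmC}

\begin{thmD}
There is a regular ring whose semilattice of finitely generated ideals
is not a weakly distributive image of any generalized Boolean
semilattice.
\end{thmD}

The counterexamples of \cite{URP,PTW,CLP} are detected by properties
that hold in generalized Boolean semilattices and pass to weakly
distributive images. No such property can prove Theorem~B or
Theorem~C. For Theorem~B we show instead that, in a complemented
modular lattice, one element can carry information along an
arbitrarily long chain of perspectivities, whereas a compact
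congruence of our example sees only a bounded distance.

\section*{Notation and terminology}

Semilattices are join-semilattices with zero, and their homomorphisms
preserve zero. A \emph{generalized Boolean algebra} is a sectionally
complemented distributive lattice; viewed as a semilattice, it is a
\emph{generalized Boolean semilattice}. We write $\Id S$ for the ideal
lattice of a semilattice $S$, and $\Idc R$ for the semilattice of
finitely generated two-sided ideals of a (unital) ring $R$.

A homomorphism $\mu\colon B\to S$ of semilattices is \emph{weakly
distributive} if, whenever $\mu(b)=y_0\vee y_1$, one can write
$b=b_0\vee b_1$ with $\mu(b_i)\leq y_i$. A congruence of $B$ is
\emph{weakly distributive} if its quotient map is. It is
\emph{monomial} if each of its classes has a largest element, and
\emph{distributive} if it is a join of weakly distributive monomial
congruences. A surjective homomorphism is \emph{distributive} if its
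kernel is. Sometimes a union is required here instead of a join
\cite{Surv}; our results hold with either reading.

For a lattice $L$, we denote by $\Con L$ its congruence lattice, by
$\ccon L$ the semilattice of compact congruences, and by $\Theta(a,b)$
the congruence generated by $(a,b)$. The notation $c=a\oplus b$ means
that $a\vee b=c$ and $a\wedge b=0$; then $b$ is a \emph{complement of
$a$ in~$c$}. A lattice with zero is \emph{sectionally complemented} if
such a $b$ exists whenever $a\leq c$. In that case a congruence is
determined by its zero class, and the compact congruences are exactly
the congruences
\[
\nm{a}=\Theta(0,a)\qquad(a\in L).
\]

We use two results of infinite combinatorics.
\begin{itemize}
\item \emph{Kuratowski's Theorem} \cite{Kura}. Let
$|\Omega|\geq\aleph_n$, and let $\Phi$ assign a finite subset of
$\Omega$ to each $n$-element subset of $\Omega$. Then there is an
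$(n+1)$-element set $F\subseteq\Omega$ such that
$\xi\notin\Phi(F\setminus\{\xi\})$ for all $\xi\in F$.
\item \emph{The Erd\H os--Rado Theorem} \cite{ErRa}, in the following
case. If the four-element subsets of a set of size $\beth_4^+$ are
colored with $2^{\aleph_0}$ colors, then there is an uncountable
homogeneous subset.
\end{itemize}

\section{Distributive congruences and operators}

An \emph{operator} on a generalized Boolean algebra $B$ is a map
$B\to B$ preserving zero and binary joins. For a set $\Sigma$ of
operators, let $\Id(B,\Sigma)$ be the lattice of all ideals of $B$
that are closed under every member of $\Sigma$. The link between
monomial congruences and closure operators used below goes back to
\cite{Schm68}.

\begin{lemma}\label{L:Oper}
If $S$ satisfies Schmidt's condition, then $\Id S\cong\Id(B,\Sigma)$
for some generalized Boolean algebra $B$ and some set $\Sigma$ of
operators on $B$.
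\end{lemma}

\begin{proof}
Write $S=C/\theta$, where $C$ is generalized Boolean and $\theta$ is
the join of weakly distributive monomial congruences $\theta_i$. Let
$s_i(a)$ be the largest element of the $\theta_i$-class of $a$. Then
$a'/\theta_i\leq a/\theta_i$ if and only if $a'\leq s_i(a)$, so $s_i$
is order-preserving. By weak distributivity, $s_i(a\vee b)=a'\vee b'$
with $a'\leq s_i(a)$ and $b'\leq s_i(b)$. Hence $s_i$ preserves binary
joins.

The ideals of $S$ correspond to the ideals of $C$ that are unions of
$\theta_i$-classes for every $i$, that is, to the ideals closed under
all the $s_i$. Let $I_0$ be the least of these. Each $s_i$ induces an
operator on $B=C/I_0$, and we let $\Sigma$ be the set of these
operators.
\end{proof}

The examples for Theorems B and C are both of the following type.

\begin{lemma}\label{L:Open}
Let $X$ be a Hausdorff space whose compact open sets form a basis~$B$.
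Let $\mathcal{O}$ be a family of open sets, closed under arbitrary
unions, such that every $b\in B$ is contained in a least member
$\mu(b)$ of $\mathcal{O}$. Then $\mathcal{O}$ is an algebraic lattice,
and $\mu$ is a weakly distributive homomorphism from $B$ onto its
semilattice of compact elements.
\end{lemma}

\begin{proof}
Clearly $\mu$ is a homomorphism, each $\mu(b)$ is a compact element of
$\mathcal{O}$, and each $O\in\mathcal{O}$ is the directed union of the
$\mu(b)$ with $b\subseteq O$. If $\mu(b)=O_0\cup O_1$, with
$O_i\in\mathcal{O}$, then by compactness $b=b_0\cup b_1$ with
$b_i\in B$ and $b_i\subseteq O_i$. Thus $\mu(b_i)\subseteq O_i$.
\end{proof}

\section{A sectionally complemented representation}\label{S:Pos}

In this section $B$ is a generalized Boolean algebra, represented as a
ring of subsets of a set $X$, and $\Sigma$ is a set of operators on
$B$. As in Schmidt's construction, we start from a Boolean power of a
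lattice. As in \cite{GrSc62}, congruences are made to force one
another by imposing relations among triples of atoms. The difficulty
is to keep these relations from triggering each other indefinitely,
and our choice of the base lattice takes care of this.

Consider the vector space over the two-element field with basis
$\{p\}\cup\{r_s,q_s: s\in\Sigma\}$. Put $t_s=p+r_s$ and
$q'_s=r_s+q_s$, and let
\[
E=\{p\}\cup\{r_s,t_s,q_s,q'_s: s\in\Sigma\}.
\]
A \emph{flat} is a set of the form $E\cap\spn J$, with $J\subseteq E$
finite. Flats are finite, and they form a lattice $G$ in which meet is
intersection and zero is $\varnothing$.

\begin{lemma}\label{L:Flat}\hfill
\begin{itemize}
\item[\rm(a)] If $F$ is a flat and $r_s\in F$, then
$F\cup\{q_s,q'_s\}$ is a flat.
\item[\rm(b)] For all flats $F\subseteq F'$, there is a complement
$C=C(F,F')$ of $F$ in $F'$ such that, for all $s\in\Sigma$, if
$r_s\in C$ and $q_s\in F'$, then $q_s\in C$.
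\end{itemize}
\end{lemma}

\begin{proof}
(a) The flat $F$ contains both or neither of $q_s$, $q'_s$. Suppose it
contains neither. These are the only elements of $E$ with a nonzero
$q_s$-coordinate, so they are the only elements of $E$ in the coset
$q_s+\spn F$.

(b) The set $Q=\{q_s,q'_s: s\in\Sigma\}$ is linearly independent.
Choose a maximal subset $J_0$ of $F'\cap Q$ that is independent modulo
$\spn F$. Extend it to a basis $J\subseteq F'$ of $\spn F'$ modulo
$\spn F$. Then $C=E\cap\spn J$ is a complement of $F$ in $F'$.

Suppose that $r_s\in C$ and $q_s\in F'$. Then $q'_s\in F'$, so
$r_s=q_s+q'_s$ lies in $\spn(F\cup J_0)$. It also lies in $\spn J$,
and $J$ is independent modulo $\spn F$; hence $r_s\in\spn J_0$. Since
$Q$ is independent, this forces $q_s\in J_0$.
\end{proof}

Let $M$ be the set of all maps $f\colon X\to G$ with finite range such
that $f^{-1}\{F\}\in B$ for every nonempty flat $F$. It is closed
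under the pointwise application of any binary operation on $G$ that
sends $(\varnothing,\varnothing)$ to $\varnothing$. In particular, it
is a sublattice of $G^X$. For $f\in M$ and $a\in E$, put
\[
f_a=\{x\in X: a\in f(x)\}.
\]
These sets belong to $B$, and only finitely many of them are nonempty.

\begin{definition}
An element $f$ of $M$ is \emph{closed} if
$s(f_p)\cap f_{r_s}\subseteq f_{q_s}$ for all $s\in\Sigma$. We denote
by $L(B,\Sigma)$ the poset of all closed elements of $M$.
\end{definition}

\begin{theorem}\label{T:Pos}
The poset $L=L(B,\Sigma)$ is a sectionally complemented lattice, and
$\Con L\cong\Id(B,\Sigma)$.
\end{theorem}

\begin{proof}
For $f\in M$, define
\[
\bar f(x)=f(x)\cup\bigcup
\bigl\{\{q_s,q'_s\}: s\in\Sigma,\ x\in s(f_p)\cap f_{r_s}\bigr\}.
\]
Only finitely many $s$ contribute, so $\bar f\in M$ by
Lemma~\ref{L:Flat}(a). We have $\bar f_p=f_p$ and
$\bar f_{r_s}=f_{r_s}$ for all $s$, whence $\bar f$ is the least
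closed element above $f$. The pointwise meet of two closed elements is
closed. Therefore $L$ is a lattice with zero, in which the join is the
closure of the pointwise join.

Let $g\leq h$ in $L$, and define $k\in M$ by $k(x)=C(g(x),h(x))$. If
$x\in s(k_p)\cap k_{r_s}$, then $q_s\in h(x)$, because $k\leq h$ and
$h$ is closed. So $q_s\in k(x)$ by Lemma~\ref{L:Flat}(b). Thus $k$ is
closed, and it is a complement of $g$ in $h$.

For $I\in\Id(B,\Sigma)$, let $f\equiv_I g$ mean that the set
$d=\{x: f(x)\neq g(x)\}$ belongs to~$I$. This is a congruence of $M$.
Since $f_p\cup d=g_p\cup d$, the sets $s(f_p)$ and $s(g_p)$ agree
outside $s(d)$. Hence $\bar f$ and $\bar g$ agree outside the finite
union
\[
d\cup\bigcup\{s(d): f_{r_s}\neq\varnothing\}.
\]
So $f\equiv_I g$ implies $\bar f\equiv_I\bar g$, and $\equiv_I$
restricts to a congruence $\theta_I$ of $L$.

For $a\in E$ and $b\in B$, let $a[b]$ be the map with value $\{a\}$ on
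$b$ and $\varnothing$ elsewhere. It is closed. For $\theta\in\Con L$,
put
\[
I(\theta)=\{b\in B: p[b]\equiv0\pmod\theta\}.
\]
This is an ideal of $B$, and $I(\theta_I)=I$ for all
$I\in\Id(B,\Sigma)$. We shall use twice the following observation:
\begin{equation}\label{Eq:Obs}
f\equiv0,\quad h\leq f\vee g,\quad h\wedge g=0
\quad\Longrightarrow\quad h\equiv0\pmod\theta.
\end{equation}
First apply it to $a[b]$, $a'[b]$, $a''[b]$, where $\{a,a',a''\}$ is
one of the sets $\{p,r_s,t_s\}$ or $\{r_s,q_s,q'_s\}$. It shows that,
for every $a\in E$, we have $a[b]\equiv0\pmod\theta$ if and only if
$b\in I(\theta)$. Next, the definition of a closed element gives
\[
q_s[s(b)]\leq p[b]\vee r_s[s(b)],
\]
so \eqref{Eq:Obs} shows that $I(\theta)$ is closed under every
$s\in\Sigma$.

Finally, each $f\in L$ is the join of the finitely many nonzero
elements $a[f_a]$. Hence $f\equiv0\pmod\theta$ if and only if all the
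$f_a$ belong to $I(\theta)$. So $\theta$ and $\theta_{I(\theta)}$ have
the same zero class, and they are equal. The order-preserving maps
$I\mapsto\theta_I$ and $\theta\mapsto I(\theta)$ are therefore
mutually inverse.
\end{proof}

Theorem~A follows from Lemma~\ref{L:Oper} and Theorem~\ref{T:Pos}.

\section{The full shift; modular lattices}\label{S:Shift}

For a cardinal $\kappa$, consider the compact space
$X=(2^{\ZZ})^\kappa$. We view a point $x\in X$ as a family of subsets
$x_\xi$ of $\ZZ$, for $\xi<\kappa$, called the \emph{tracks} of $x$.
The \emph{shift} $\sigma$ translates all tracks by $1$. Let $A_\kappa$
be the lattice of all open sets $O\subseteq X$ such that
$\sigma(O)=O$. By Lemma~\ref{L:Open}, its compact elements are the sets
\[
\gen{U}=\bigcup_{n\in\ZZ}\sigma^n(U),\qquad U\text{ clopen}.
\]
We denote by $T_\kappa$ the bounded semilattice that they form.

\begin{proposition}\label{P:ShiftS}
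The semilattice $T_\kappa$ satisfies Schmidt's condition.
\end{proposition}

\begin{proof}
We show that the kernel of $U\mapsto\gen{U}$ is a union of weakly
distributive monomial congruences. Let $\gen{U}=\gen{V}$. By
compactness, there is $n$ such that each of $U$, $V$ is covered by the
translates of the other by $\sigma^k$, $|k|\leq n$.

For $k=-n,\dots,n$ in turn, pair each still unpaired
$x\in U\setminus V$ with $\sigma^kx$, provided that the latter is a
still unpaired point of $V\setminus U$. Define $\rho\colon X\to X$ as
follows. It fixes the points of $U\cap V$ and those outside $U\cup V$.
It sends both points of a pair to the one that lies in $U$. If
$x\in U\setminus V$ is unpaired, take the least $k\in[-n,n]$ with
$\sigma^kx\in V$. The point $\sigma^kx$ is paired or lies in
$U\cap V$, and we put $\rho(x)=\rho(\sigma^kx)$. The unpaired points
of $V\setminus U$ are treated symmetrically.

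Then $\rho(U)=\rho(V)$, and $\rho$ agrees with a power of $\sigma$ on
each block of a finite clopen partition of $X$. So
$t(W)=\rho^{-1}(\rho(W))$ defines a join-preserving closure operator
on the clopen sets, with $t(W)\subseteq\gen{W}$ and $t(U)=t(V)$. Its
kernel is monomial, identifies $U$ with $V$, and is contained in the
kernel of $\gen{\,\cdot\,}$. It is weakly distributive, because
$t(W)=t(W_0\cup W_1)$ implies
$W=(W\cap t(W_0))\cup(W\cap t(W_1))$.
\end{proof}

The rest of this section proves the following result.

\begin{theorem}\label{T:Shift}
If $\kappa\geq\beth_4^+$, then $A_\kappa$ is not isomorphic to the
congruence lattice of any sectionally complemented modular lattice.
\end{theorem}

\subsection*{Complements}
Let $L$ be a sectionally complemented modular lattice. Write $a\sim b$
(perspectivity) if $a\oplus c=b\oplus c$ for some $c$, and
$a\lesssim b$ if $a\sim b'$ for some $b'\leq b$. The zero classes of
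the congruences of $L$ are the ideals closed under $\sim$. We also use
the following standard facts, see \cite{VNeu,Grat}.
\begin{itemize}
\item[(P1)] If $a_0\oplus a_1\sim b$, then $b=b_0\oplus b_1$ with
$a_i\sim b_i$.
\item[(P2)] If $a\sim c\sim d$ and $a$, $c$, $d$ are independent, then
$a\sim d$.
\item[(P3)] If $a\leq b\vee c$ and $a\wedge c=0$, then $a\lesssim b$.
\end{itemize}
The next lemma is essentially classical (compare \cite{Jons}).

\begin{lemma}\label{L:Dec}
If $\nm{a}\subseteq\nm{b}\vee\nm{b'}$, then $a$ is the join of a
finite independent family of elements of the set
$D=\{d\in L: d\lesssim b\text{ or }d\lesssim b'\}$.
\end{lemma}

\begin{proof}
By (P1), $D$ is a lower set. Let $J$ be the set of finite joins of
elements of $D$. Using sectional complements, any such join can be
made independent. So it suffices to prove that $J$ is an ideal closed
under $\sim$.

We first show that $e\sim c\in D$ implies $e\in J$. Say
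$c\sim d\leq b$. Splitting off $c\wedge d$ from $c$ and using (P1), we
may assume that $c\wedge d=0$. Write $e=e_0\oplus e_1\oplus e_2$, with
$e_0=e\wedge c$ and $e_0\oplus e_1=e\wedge(c\vee d)$. Then $e_0\in D$,
and $e_1\lesssim d$ by (P3). By (P1), $e_2\sim c_2\sim d_2$ for some
$c_2\leq c$ and $d_2\leq d$. These three elements are independent, so
$e_2\sim d_2$ by (P2). Thus $e\in J$.

By (P1), it follows that $J$ is closed under $\sim$. If
$e\leq c\vee d$ with $d\in D$, then $e=(e\wedge c)\oplus e'$ with
$e'\lesssim d$ by (P3), so $e'\in J$. Induction on the number of
joinands now shows that $J$ is a lower set.
\end{proof}

\begin{lemma}\label{L:Compl}
If $\nm{a}\subseteq\nm{b}\vee\nm{b'}$, then there are complements
$c_0,\dots,c_m$ of $b$ in $a\vee b$ such that
$\nm{c_0\wedge\dots\wedge c_m}\subseteq\nm{b'}$.
\end{lemma}

\begin{proof}
Let $c_0$ be a complement of $a\wedge b$ in $a$; it is also a
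complement of $b$ in $a\vee b$. By Lemma~\ref{L:Dec},
$c_0=e\oplus a_1\oplus\dots\oplus a_m$, with $\nm{e}\subseteq\nm{b'}$
and $a_k\sim b_k\leq b$. Choose $d_k$ with
$a_k\oplus d_k=b_k\oplus d_k=a_k\oplus b_k$, and put
\[
e_k=e\vee\bigvee_{l\neq k}a_l,\qquad c_k=e_k\vee d_k
\qquad(1\leq k\leq m).
\]
Then $c_k\vee b=a\vee b$. Since $e_k$, $a_k$, $b$ are independent,
modularity gives $c_k\wedge b=d_k\wedge b_k=0$ and
$c_k\wedge c_0=e_k\vee(d_k\wedge a_k)=e_k$. Hence
$c_0\wedge\dots\wedge c_m=e$.
\end{proof}

If $a\wedge b=0$, one should think of the $c_k$ as the graphs of maps
from $a$ to $b$ that are jointly injective modulo $\nm{b'}$.

\subsection*{Windows}
From now on, suppose that $\kappa\geq\beth_4^+$ and that
$\Con L\cong A_\kappa$. We identify these two lattices and work toward
a contradiction.

For $x\in X$, let $\theta_x$ be the largest element of $A_\kappa$ not
containing $x$. An equation $a=b$ between elements of $L$ \emph{holds
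at $x$} if it holds in $L/\theta_x$, that is, if
$x\notin\Theta(a,b)$. Inequalities are regarded as equations.

We have $\Theta(a,b)=\gen{U}$ for some clopen set $U$. So the validity
of $a=b$ at $x$ depends on only finitely many tracks of $x$. Moreover,
after translating $U$, there is $w<\omega$ such that membership of $x$
in $U$ depends only on the sets $x_\xi\cap[0,w]$. The least possible
$w$ is the \emph{width} of the equation. A \emph{$w$-window} is an
interval $[t,t+w]$ of~$\ZZ$. The following is immediate.

\begin{lemma}\label{L:Loc}
Consider an equation of width at most $w$, and let $x\in X$. Suppose
that for every $w$-window $W$, the equation holds at some point $y$
such that $y_\xi\cap W=x_\xi\cap W$ for all $\xi$. Then it holds at
$x$.\qed
\end{lemma}

Fix $u\in L$ with $\nm{u}=X$. For each $\xi<\kappa$, there is
$p_\xi\leq u$ such that
\begin{equation}\label{Eq:pxi}
p_\xi=0\text{ at }x\iff x_\xi=\varnothing,
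\qquad\quad
x_\xi=\ZZ\ \Longrightarrow\ p_\xi=u\text{ at }x.
\end{equation}
Indeed, $O=\{x: x_\xi\neq\varnothing\}$ and $O'=\{x: x_\xi\neq\ZZ\}$
belong to $T_\kappa$ and cover $X$. By Lemma~\ref{L:Dec},
$u=p\vee q$ with $\nm{p}\subseteq O$ and $\nm{q}\subseteq O'$. By the
same lemma, an element $e$ with $\nm{e}=O$ is a finite join of
elements perspective to elements below $u$. The join $p'\leq u$ of the
latter satisfies $\nm{p'}=O$. Put $p_\xi=p\vee p'$.

Let $\alpha\neq\alpha'$ and let $g$ be a positive integer. The set
$O=\{x: x_\alpha+g\nsubseteq x_{\alpha'}\}$ belongs to $T_\kappa$, and
$\nm{p_\alpha}\subseteq\nm{p_{\alpha'}}\cup O$. By
Lemma~\ref{L:Compl}, there are an integer $m(\alpha,\alpha',g)$ and
complements $c_k(\alpha,\alpha',g)$ of $p_{\alpha'}$ in
$p_\alpha\vee p_{\alpha'}$ such that
\begin{equation}\label{Eq:Inj}
\bigwedge_{k\leq m(\alpha,\alpha',g)}c_k(\alpha,\alpha',g)=0
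\quad\text{at every $x$ with }x_\alpha+g\subseteq x_{\alpha'}.
\end{equation}
By repeating the last complement, we define $c_k(\alpha,\alpha',g)$
for all $k<\omega$.

Consider the following relations, in each of which the indices are
distinct:
\begin{gather}
p_\xi\leq p_\eta,\label{Eq:R1}\\
p_\xi\wedge p_\eta=0,\label{Eq:R2}\\
p_\alpha\wedge p_\xi=(p_\alpha\wedge p_\eta)\vee(p_\alpha\wedge p_\zeta),
\label{Eq:R3}\\
p_\alpha\wedge p_\xi\leq
c_k(\alpha,\alpha',g)\vee(p_{\alpha'}\wedge p_\eta).\label{Eq:R4}
\end{gather}
As $g$ and $k$ vary, their widths and the numbers $m(\alpha,\alpha',g)$
form a countable list of integer-valued functions, each of at most
four indices. Color a four-element subset $F$ of $\kappa$ by the
sequence of the maxima of these functions on tuples from $F$. By the
Erd\H os--Rado Theorem, there is an uncountable set $H\subseteq\kappa$
on which each of the functions is bounded.

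We now fix some integers, in the following order.
\begin{itemize}
\item $w\geq1$ bounds the widths of \eqref{Eq:R1}--\eqref{Eq:R3} on
$H$, and $g=7w$.
\item $m$ bounds $m(\alpha,\alpha',g)$ on $H$.
\item $D\geq g$ bounds the width of \eqref{Eq:R4} on $H$, for this $g$
and all $k\leq m$.
\item $N$ satisfies $(N-1)g>D+4w$. In particular, $N\geq3$.
\end{itemize}
For $Y\subseteq\ZZ$, put $Y^+=Y+[-w,w]$.

\begin{lemma}\label{L:Rules}
Let $x\in X$. For distinct indices in $H$, the following hold.
\begin{itemize}
\item[\rm(a)] If $x_\xi^+\subseteq x_\eta$, then \eqref{Eq:R1} holds
at $x$.
\item[\rm(b)] If $x_\xi^+\cap x_\eta=\varnothing$, then \eqref{Eq:R2}
holds at $x$.
\item[\rm(c)] Suppose that $x_\xi=x_\eta\cup x_\zeta$, and that each
of $x_\eta$, $x_\zeta$ either contains or misses any given $w$-window
that meets $x_\alpha$. Then \eqref{Eq:R3} holds at $x$.
\end{itemize}
\end{lemma}

\begin{proof}
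We use Lemma~\ref{L:Loc} and \eqref{Eq:pxi}. In (a), a $w$-window
either misses $x_\xi$ or lies in $x_\eta$. Accordingly, replace
$x_\xi$ by $\varnothing$ or $x_\eta$ by $\ZZ$. In (b), the window
misses one of the two tracks, which we replace by $\varnothing$. In
(c), if the window misses $x_\alpha$, replace $x_\alpha$ by
$\varnothing$. Otherwise replace each of $x_\xi$, $x_\eta$, $x_\zeta$
by $\ZZ$ or $\varnothing$, according as it contains or misses the
window.
\end{proof}

\subsection*{A long chain}
For $j\in\ZZ$, put $J_j=[jg-w,jg+w]$ and $K_j=J_j^+$. The intervals
$K_j^+$ are pairwise disjoint. Choose distinct elements $\alpha_i$
($i<N$) and $\beta(Y)$ ($Y$ a finite subset of $\ZZ$) of $H$. Define
$\alpha_j$ for all $j\in\ZZ$ by periodicity modulo $N$, and abbreviate
$p_{\beta(Y)}$ by $p(Y)$. Call $x\in X$ \emph{admissible} if
\[
x_{\alpha_i}=\bigcup_{j\equiv i\ (\mathrm{mod}\ N)}J_j
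\quad\text{and}\quad x_{\beta(Y)}=Y
\qquad\text{for all $i$ and $Y$}.
\]
The other tracks are unrestricted. For $j\in\ZZ$ and $k\leq m$, define
elements of $L$ by
\[
v_j=p_{\alpha_j}\wedge p(K_j),\qquad
c_{j,k}=c_k(\alpha_j,\alpha_{j+1},g),\qquad
d_{j,k}=c_{j,k}\wedge(v_j\vee v_{j+1}).
\]
Note that $c_{j,k}$ is periodic in $j$.

\begin{lemma}\label{L:Peel}
Let $x$ be admissible and $i\in\ZZ$. Let $\xi\in H$ be such that
$x_\xi$ is finite and either contains or misses each $K_j$ with
$j\equiv i\pmod N$. Then, at $x$,
\[
p_{\alpha_i}\wedge p_\xi=
\bigvee\{v_j: j\equiv i\ (\mathrm{mod}\ N),\ K_j\subseteq x_\xi\}.
\]
\end{lemma}

\begin{proof}
We argue by induction on the number of indices $j$ on the right. If
there is none, use Lemma~\ref{L:Rules}(b). Otherwise pick one, say
$j$. The case $\xi=\beta(K_j)$ is trivial. In the remaining case,
apply Lemma~\ref{L:Rules}(c) with $\alpha=\alpha_i$, $\eta=\beta(K_j)$,
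and $\zeta=\beta(x_\xi\setminus K_j)$. This is possible because every
$w$-window meeting $x_{\alpha_i}$ lies in some $K_l$ with
$l\equiv i\pmod N$. Then apply the induction hypothesis to $\zeta$.
\end{proof}

\begin{lemma}\label{L:Chain}
The following statements hold at every admissible point $x$.
\begin{itemize}
\item[\rm(a)] The elements $v_0,v_1,v_2,\dots$ are independent, and
$v_0\neq0$.
\item[\rm(b)] $d_{j,k}\oplus v_{j+1}=v_j\vee v_{j+1}$ for all $j$ and
all $k\leq m$.
\item[\rm(c)] $\bigwedge_{k\leq m}d_{j,k}=0$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $j\geq0$ and $Y=[-3w,jg+3w]$. By Lemma~\ref{L:Rules}(a,b), we
have $v_0\vee\dots\vee v_j\leq p(Y)$ and $v_{j+1}\wedge p(Y)=0$. This
gives independence. Also $0\neq p(\{0\})\leq v_0$, by \eqref{Eq:pxi}
and Lemma~\ref{L:Rules}(a).

(b) Put $Y=K_j+[-D,D]$. The inequality
\[
v_j\leq c_{j,k}\vee\bigl(p_{\alpha_{j+1}}\wedge p(Y)\bigr)
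\]
is an instance of \eqref{Eq:R4}, so its width is at most $D$. It holds
at every $y$ with $y_{\beta(K_j)}=\varnothing$, and at every $y$ with
$y_{\beta(Y)}=\ZZ$. Every $D$-window either misses $K_j$ or lies in
$Y$. So the inequality holds at $x$, by Lemma~\ref{L:Loc}.

By the choice of $D$ and $N$, the set $Y$ contains $K_{j+1}$ and
misses every other $K_l$ with $l\equiv j+1\pmod N$. Hence
$p_{\alpha_{j+1}}\wedge p(Y)=v_{j+1}$ by Lemma~\ref{L:Peel}. Thus
$v_j\leq c_{j,k}\vee v_{j+1}$, and modularity gives
$d_{j,k}\vee v_{j+1}=v_j\vee v_{j+1}$. Finally,
$d_{j,k}\wedge v_{j+1}\leq c_{j,k}\wedge p_{\alpha_{j+1}}=0$.

(c) This follows from \eqref{Eq:Inj}, since
$x_{\alpha_j}+g=x_{\alpha_{j+1}}$.
\end{proof}

\begin{lemma}\label{L:Word}
For every admissible point $x$ and every $n\geq1$, there are
$k_0,\dots,k_{n-1}\leq m$ such that the inequality
\begin{equation}\label{Eq:Word}
v_0\leq\bigvee_{j<n}d_{j,k_j}
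\end{equation}
fails at $x$.
\end{lemma}

\begin{proof}
We work in $L/\theta_x$ and use Lemma~\ref{L:Chain}. Put $e_0=v_0$.
Given a nonzero $e_j\leq v_j$, choose $k_j$ such that
$d_j=d_{j,k_j}$ is not above $e_j$, and put
$e_{j+1}=(e_j\vee d_j)\wedge v_{j+1}$. By modularity,
$e_{j+1}\vee d_j=e_j\vee d_j$. In particular, $e_{j+1}\neq0$. So
$d=\bigvee_{j<n}d_j$ satisfies $v_0\vee d=e_n\vee d$.

The independence of the $v_j$ gives
\[
d_j\wedge(v_{j+1}\vee\dots\vee v_n)=d_j\wedge v_{j+1}=0
\qquad(j<n).
\]
Hence $d_0,\dots,d_{n-1},v_n$ are independent, and $d\wedge v_n=0$. It
follows that $e_n\nleq d$, whence $v_0\nleq d$.
\end{proof}

It remains to encode all the joins in \eqref{Eq:Word}, of all lengths,
by a single element of $L$.

\begin{proof}[Proof of Theorem~\ref{T:Shift}]
There are countably many inequalities of the form \eqref{Eq:Word}.
Hence there is a countable set $\Delta\subseteq\kappa$, containing all
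the $\alpha_i$ and $\beta(Y)$, such that their validity at a point
depends only on the tracks indexed by $\Delta$. Choose distinct
elements $\delta$ and $\gamma_{i,k}$ ($i<N$, $k\leq m$) of
$H\setminus\Delta$, and put
\[
c=\bigvee_{i<N,\ k\leq m}\Bigl(c_{i,k}\wedge
\bigl((p_{\alpha_i}\wedge p_{\gamma_{i,k}})\vee
(p_{\alpha_{i+1}}\wedge p_{\gamma_{i,k}})\bigr)\Bigr).
\]
Let $w'$ be the width of the inequality
\begin{equation}\label{Eq:Tunnel}
v_0\wedge(c\vee p_\delta)\leq c.
\end{equation}
Choose $n\geq1$ so large that no $w'$-window meets both $K_0$ and
$K_n^+$. Take any admissible point, and let $k_0,\dots,k_{n-1}$ be
given by Lemma~\ref{L:Word}. Put $d_j=d_{j,k_j}$ and
\[
P_{i,k}=\{j: 0\leq j<n,\ j\equiv i\ (\mathrm{mod}\ N),\ k_j=k\}.
\]
Change the chosen point into a point $x$ by setting
\[
x_\delta=K_n^+,\qquad
x_{\gamma_{i,k}}=\bigcup_{j\in P_{i,k}}(K_j\cup K_{j+1}).
\]
No track indexed by $\Delta$ has changed. So $x$ is admissible, and
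\eqref{Eq:Word} fails at $x$.

We compute at $x$. By Lemmas \ref{L:Peel} and~\ref{L:Chain}(b), the
joinand of $c$ with index $(i,k)$ equals
\[
c_{i,k}\wedge\bigvee_{j\in P_{i,k}}(v_j\vee v_{j+1})
=c_{i,k}\wedge\Bigl(\bigvee_{j\in P_{i,k}}d_j\vee
\bigvee_{j\in P_{i,k}}v_{j+1}\Bigr)
=\bigvee_{j\in P_{i,k}}d_j.
\]
The last equality holds by modularity, since $d_j\leq c_{i,k}$ and
$v_{j+1}\leq p_{\alpha_{i+1}}$ for $j\in P_{i,k}$, while
$c_{i,k}\wedge p_{\alpha_{i+1}}=0$. Therefore $c=\bigvee_{j<n}d_j$,
and so $v_0\nleq c$.

On the other hand, $v_j\leq d_j\vee v_{j+1}$ for all $j<n$, and
$v_n\leq p_\delta$ by Lemma~\ref{L:Rules}(a). Hence
$v_0\leq c\vee p_\delta$. Thus \eqref{Eq:Tunnel} fails at $x$.

However, \eqref{Eq:Tunnel} holds at every $y$ such that
$y_{\beta(K_0)}=\varnothing$ or $y_\delta=\varnothing$. Every
$w'$-window misses $x_{\beta(K_0)}$ or $x_\delta$. So
\eqref{Eq:Tunnel} holds at $x$ by Lemma~\ref{L:Loc}, a contradiction.
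\end{proof}

Proposition~\ref{P:ShiftS} and Theorem~\ref{T:Shift} give the first
assertion of Theorem~B. The second is Corollary~\ref{C:Ring} below.

\section{Weakly distributive images}\label{S:Weak}

Let $\Omega$ be a set of size $\aleph_2$, and let $\Omega^*$ be the set
of nonempty finite sequences of distinct elements of $\Omega$.
Consider the compact spaces $V=2^\Omega$ and $U=2^{\Omega^*}$. For
$u\in U$ and $s=(\xi_1,\dots,\xi_n)\in\Omega^*$, define a nonempty
clopen subset of $V$ by
\[
[u,s]=\{v\in V: v(\xi_i)=u(\xi_1,\dots,\xi_i)\text{ for }
1\leq i\leq n\}.
\]
For an open set $W\subseteq V$, let $W^\circ$ be the set of all
$u\in U$ such that $[u,s]\subseteq W$ for some~$s$. We call such an
$s$ a \emph{witness}. The set $W^\circ$ is open, and $V^\circ=U$. If
$v\in W$, then the point $(\xi_1,\dots,\xi_n)\mapsto v(\xi_n)$ of $U$
belongs to $W^\circ$.

The map $W\mapsto W^\circ$ preserves arbitrary unions. Indeed, suppose
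that $[u,s]$ is covered by open sets $W_i$. By compactness, there is a
finite $F\subseteq\Omega$ such that, for every extension $s'$ of $s$
that lists all elements of $F$, the set $[u,s']$ lies in one of
the~$W_i$.

Let $X$ be the topological sum of $V$ and $\Omega\times U$, with
$\Omega$ discrete. Let $\mathcal{O}$ consist of the open sets
$O\subseteq X$ that contain $\Omega\times(O\cap V)^\circ$. Then
Lemma~\ref{L:Open} applies, with
\[
\mu(b)=b\cup\bigl(\Omega\times(b\cap V)^\circ\bigr).
\]
So the semilattice of compact elements of $\mathcal{O}$ is a weakly
distributive image of a generalized Boolean semilattice. Its size is
$\aleph_2$.

\begin{theorem}\label{T:Weak}
The lattice $\mathcal{O}$ is not isomorphic to the congruence lattice
of any lattice with permutable congruences.
\end{theorem}

\begin{proof}
Suppose that $\Con L=\mathcal{O}$, where $L$ has permutable
congruences. Choose $a,b\in L$ such that $W=\Theta(a,b)\cap V$ is
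nonempty, and choose $u_0\in W^\circ$. Put
$V_\xi^i=\{v\in V: v(\xi)=i\}$. Since
$\mu(V_\xi^1)\cup\mu(V_\xi^0)=X$, there are elements $z_\xi\in L$ with
\[
\Theta(a,z_\xi)\subseteq\mu(V_\xi^1),\qquad
\Theta(z_\xi,b)\subseteq\mu(V_\xi^0).
\]
For $\xi\neq\eta$, the set $\Theta(z_\xi,z_\eta)\cap V$ is then
contained in
\[
D_{\xi,\eta}=(V_\xi^1\cup V_\eta^1)\cap(V_\xi^0\cup V_\eta^0)
=\{v\in V: v(\xi)\neq v(\eta)\}.
\]

Let $\delta\in\Omega$. The set $\{\delta\}\times W^\circ$ is a
congruence contained in $\Theta(a,b)$. Choose $c\leq d$ in $L$ with
$(\delta,u_0)\in\Theta(c,d)\subseteq\{\delta\}\times W^\circ$. By
Mal'cev's description of principal congruences, $c$ is connected to
$d$ by finitely many pairs $\{f(a),f(b)\}$, where the $f$ are unary
polynomials of $L$. Replacing $f$ by $(f\vee c)\wedge d$, we may assume
that they take their values in $[c,d]$. One of them, say $f_\delta$,
satisfies $(\delta,u_0)\in\Theta(f_\delta(a),f_\delta(b))$. For
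$y,z\in L$, we can write
\[
\Theta(f_\delta(y),f_\delta(z))=\{\delta\}\times C_\delta(y,z)
\subseteq\Theta(y,z),
\]
where $C_\delta(y,z)$ is clopen in $U$.

By compactness, there are finite subsets $F(\delta)$, $F(\delta,\xi)$,
$F'(\xi,\eta)$ of $\Omega$ with the following properties.
\begin{itemize}
\item[(i)] Every $u\in U$ that agrees with $u_0$ on the sequences from
$F(\delta)$ belongs to $C_\delta(a,b)$.
\item[(ii)] Every $u\in C_\delta(a,z_\xi)$ belongs to
$(V_\xi^1)^\circ$, and every $u\in C_\delta(z_\xi,b)$ belongs to
$(V_\xi^0)^\circ$, with a witness whose entries lie in $F(\delta,\xi)$.
\item[(iii)] If $\delta\notin F'(\xi,\eta)$, then
$C_\delta(z_\xi,z_\eta)\subseteq D_{\xi,\eta}^\circ$.
\end{itemize}
For (iii), note that a compact open subset of $X$ meets only finitely
many of the sets $\{\delta\}\times U$. By Kuratowski's Theorem, there
are distinct $\delta$, $\xi$, $\eta$ such that
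\[
\xi\notin F(\delta)\cup F(\delta,\eta),\qquad
\eta\notin F(\delta)\cup F(\delta,\xi),\qquad
\delta\notin F'(\xi,\eta).
\]
Define $u\in U$ as follows. If neither $\xi$ nor $\eta$ occurs in $s$,
put $u(s)=u_0(s)$. Otherwise, put $u(s)=1$ if the first of the two to
occur is $\xi$, and $u(s)=0$ if it is $\eta$.

By (i), $u\in C_\delta(a,b)$. A witness for $u\in(V_\eta^1)^\circ$
must list $\xi$, so $u\notin C_\delta(a,z_\eta)$ by (ii). Likewise, a
witness for $u\in(V_\xi^0)^\circ$ must list $\eta$, so
$u\notin C_\delta(z_\xi,b)$. Every set $[u,s]$ contains a point $v$
with $v(\xi)=v(\eta)$, so $u\notin C_\delta(z_\xi,z_\eta)$ by (iii).
This contradicts the inclusion
\[
C_\delta(a,b)\subseteq
C_\delta(a,z_\eta)\cup C_\delta(z_\xi,z_\eta)\cup C_\delta(z_\xi,b).
\qedhere
\]
\end{proof}

Sectionally complemented lattices have permutable congruences, so
Theorem~C follows from Theorem~\ref{T:Weak} and Theorem~A. By the
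result of \cite{GLW} quoted in the Introduction, the size $\aleph_2$
is optimal.

\section{Applications to regular rings}

For a regular ring $R$, the lattice $\mathcal{L}(R)$ of principal
right ideals is complemented and modular, and
$\ccon\mathcal{L}(R)\cong\Idc R$ \cite[Corollary~4.4]{URP}. So
Theorem~\ref{T:Shift} has the following consequence.

\begin{corollary}\label{C:Ring}
If $\kappa\geq\beth_4^+$, then $T_\kappa$ is not isomorphic to
$\Idc R$ for any regular ring~$R$.\qed
\end{corollary}

For the opposite direction we use the square of A.~Peres and
N.~D.~Mermin \cite{Pere,Merm}. Configurations of this
(Kochen--Specker) type were used by M.~L.~Reyes \cite{Reye} as
obstructions to noncommutative spectra. Put
$P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$Q=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, so
that $P^2=Q^2=1$ and $PQ=-QP$. Consider the following involutions of
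$M_4(\QQ)$:
\begin{equation}\label{Eq:Square}
\begin{array}{ccc}
P\otimes1&1\otimes P&P\otimes P\\
1\otimes Q&Q\otimes1&Q\otimes Q\\
P\otimes Q&Q\otimes P&PQ\otimes QP.
\end{array}
\end{equation}
The three entries of any line (row or column) commute. Their product
is $-1$ for the last column and $1$ for the five other lines. No array
of signs $\pm1$ has these six products, because each entry lies on
exactly two lines.

The entries of \eqref{Eq:Square} generate a finite group $G$
containing $-1$. Let $I=\{g\in G: g^2=1\}$, and let $\Omega$ be a set
of size $\aleph_8$. For $\xi\in\Omega$, let
$t_\xi\colon I^\Omega\to G$ be the projection of index $\xi$. The
$t_\xi$ generate a subgroup $\Gamma$ of a direct power of $G$, so
$\Gamma$ is locally finite. By Maschke's Theorem, the group algebra
$R=\QQ[\Gamma]$ is a directed union of semisimple rings, hence it is
regular. Every map $h\colon\Omega\to I$ gives, by evaluation, a ring
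homomorphism $\pi_h\colon R\to M_4(\QQ)$ with $\pi_h(t_\xi)=h(\xi)$.

\begin{proof}[Proof of Theorem D]
Suppose that $\mu\colon B\to\Idc R$ is surjective and weakly
distributive, with $B$ generalized Boolean. Pick $b\in B$ with
$\mu(b)=R$. For each $\xi\in\Omega$, we can write
$b=b_\xi^{1}\oplus b_\xi^{-1}$ with
\[
\mu(b_\xi^{e})\subseteq R(1+et_\xi)R\qquad(e=\pm1).
\]
For a three-element set $F\subseteq\Omega$ and
$\varepsilon\in\{\pm1\}^F$, put
$b_\varepsilon=\bigwedge_{\xi\in F}b_\xi^{\varepsilon(\xi)}$. Choose a
finite set $\Phi(F)\subseteq\Omega$ such that each of the eight ideals
$\mu(b_\varepsilon)$ is generated by elements of the subalgebra $R_F$
generated by $\{t_\xi:\xi\in\Phi(F)\}$.

Apply Kuratowski's Theorem to the map that sends an eight-element set
to the union of the $\Phi(F)$ over its three-element subsets $F$. We
get a nine-element set $\Lambda$ such that
$\Phi(F)\cap\Lambda\subseteq F$ for all three-element subsets $F$ of
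$\Lambda$. Let $h\colon\Omega\to I$ map $\Lambda$ bijectively onto the
entries of \eqref{Eq:Square} and everything else to $1$.

Let $F\subseteq\Lambda$ correspond to a line. Call
$\varepsilon\in\{\pm1\}^F$ \emph{bad} if
$\prod_{\xi\in F}\varepsilon(\xi)\neq\prod_{\xi\in F}h(\xi)$. We claim
that $\mu(b_\varepsilon)\subseteq\ker\pi_h$ whenever $\varepsilon$ is
bad.

The space $\QQ^4$ has a basis of common eigenvectors of the $h(\xi)$,
$\xi\in F$. Let $v$ be one of them. Define
$h'\colon\Omega\to\{\pm1\}$ by $h(\xi)v=h'(\xi)v$ for $\xi\in F$, and
$h'(\xi)=1$ otherwise. Since $\Phi(F)\cap\Lambda\subseteq F$, we have
$\pi_h(r)v=\pi_{h'}(r)v$ for all $r\in R_F$. As $\varepsilon$ is bad,
$h'(\xi)=-\varepsilon(\xi)$ for some $\xi\in F$. So $\pi_{h'}$
annihilates $1+\varepsilon(\xi)t_\xi$, and hence $\mu(b_\varepsilon)$.
Therefore $\pi_h(r)v=0$ for all $r\in R_F\cap\mu(b_\varepsilon)$, which
proves the claim.

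Every element of $\{\pm1\}^\Lambda$ has a bad restriction to some
line. So $b$ is the join of the $b_\varepsilon$ with $\varepsilon$
bad. It follows that $R=\mu(b)\subseteq\ker\pi_h$, which is absurd.
\end{proof}

Theorems A, B, and D together give the following.

\begin{corollary}
The semilattices satisfying Schmidt's condition and the semilattices
$\Idc R$, for $R$ regular, form incomparable classes, even among
bounded semilattices. Each class is properly contained in the class of
congruence semilattices of sectionally complemented lattices.\qed
\end{corollary}

\begin{note}
We do not know whether the cardinals $\beth_4^+$ and $\aleph_8$ used
for Theorems B and~D can be lowered to $\aleph_2$. We also do not know
whether the lattice $\mathcal{O}$ of Section~\ref{S:Weak} is the
congruence lattice of some lattice.
\end{note}

\end{document}
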